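\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On the Goodman--Goodman Conjecture for Nearly Symmetric Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A.~W.~Goodman and R.~E.~Goodman conjectured in 1945 that homothets of a convex body $K\subset\mathbb R^d$ with coefficients $\tau_1,\ldots,\tau_n>0$ can be covered by a translate of $\left(\sum\tau_i\right)K$ unless some hyperplane separates them. This is true for centrally symmetric bodies and false for triangles. For a body of Minkowski asymmetry $\sigma$, Akopyan, Balitskiy, and Grigorev found a cover with the additional factor $\frac{\sigma+1}{2}$. We show that no additional factor is needed if $K$ is a Minkowski summand of $-1.05K$, whatever the dimension and the number of homothets. Thus the conjecture holds for a class of non-symmetric bodies, which contains a $C^2$-neighborhood of every smooth positively curved symmetric body. We also lower the factor $\frac{\sigma+1}{2}$ for every non-symmetric body, to $\frac{13\sigma+14}{27}$.
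\end{abstract}

\section{Introduction}

Let $K\subset\mathbb R^d$ be a convex body, and let $\mathcal K$ be a family of its positive homothets $K_i=o_i+\tau_iK$, $i=1,\ldots,n$. The family is \emph{non-separable} (see Hadwiger~\cite{had}) if a hyperplane cannot meet $P=\conv\bigcup\mathcal K$ without meeting some $K_i$. We write $\lambda(\mathcal K)$ for the least $\lambda$ such that $P$ fits into a translate of $\lambda\left(\sum\tau_i\right)K$.

A.~W.~Goodman and R.~E.~Goodman~\cite{gg} proved that $\lambda(\mathcal K)\le1$ for non-separable families of disks, and conjectured the same for every $K$. A straight row of touching homothets shows that the constant $1$ cannot be lowered for any body. The symmetric case was settled in~\cite{bl}:

\begin{theorem}[K.~Bezdek and Z.~L\'angi, 2016]
If $K$ is centrally symmetric, then $\lambda(\mathcal K)\le1$ for every non-separable family of its positive homothets.
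\end{theorem}

The same paper disproves the general conjecture by three triangles with $\lambda=1.0515\ldots$ Recently Y.~Lian, F.~Xue, and Q.~Yuan~\cite{lxy} constructed a family of triangles with $\lambda>1.063$. For a non-symmetric body, the known upper bound depends on its \emph{Minkowski asymmetry} $\sigma$, the least $\mu>0$ such that $-\mu K$ contains a translate of $K$. One has $1\le\sigma\le d$, and $\sigma=1$ only for symmetric bodies. The following is Theorem~2.1 of~\cite{abg}:

\begin{theorem}[A.~Akopyan, A.~Balitskiy, and M.~Grigorev, 2018]
\label{thm:abg}
For every non-separable family of positive homothets of $K$ we have $\lambda(\mathcal K)\le\frac{\sigma+1}{2}$.
\end{theorem}

We recall how these bounds are obtained, since our proof starts from the same point. The projections of the $K_i$ to a line have connected union. By a lemma of the Goodmans, this union stays within half of their total length from their center of mass. Each direction is treated on its own, and the estimate is tight in a direction in which the projections do not overlap. This limits the method: if $K$ is a simplex and only separation parallel to its facets is forbidden, then the factor in Theorem~\ref{thm:abg} is best possible~\cite[Theorem~3.1]{abg}.

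We use the remaining hyperplanes to connect different directions with each other. Roughly speaking, if the projections to one line have little overlap, then the family is close to a connected chain. Such a chain can have little overlap in several directions at once only if a single chord of $K$ nearly realizes its width in all of them. A related observation appears in the stability theorem of Bezdek and L\'angi~\cite{bl2}, for smooth symmetric $K$ and overlaps that are small compared to the smallest member. Here we need estimates that do not depend on the number or the sizes of the members.

The note is arranged as follows.

In Section~\ref{sect:rem} we restate the projection argument as an identity with a non-negative remainder, and in Section~\ref{sect:chain} we bound the remainder from below.

In Section~\ref{sect:exact} we prove the main result: the factor $\frac{\sigma+1}{2}$ can be replaced by the optimal factor $1$ whenever $K$ is a Minkowski summand of $-1.05K$. We do not know of an earlier example of a non-symmetric body for which the conjecture has been proved.

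In Section~\ref{sect:general} we improve Theorem~\ref{thm:abg} for every non-symmetric body and say what is left open.

\section{Goodmans' estimate with a remainder}
\label{sect:rem}

From now on $\mathcal K$ is non-separable and is scaled so that $\sum\tau_i=1$. We put $Q=\sum\tau_i^2$. Distances are measured in the norm with unit ball $K-K$, so that $\diam K_i=\tau_i$. The support function of a set $X$ is denoted by $h_X$, and $w(u)=h_K(u)+h_K(-u)$.

Fix a vector $u\ne0$ and define the \emph{depth} of a point $x$ as
\[
\frac{h_P(u)-\langle u,x\rangle}{w(u)}.
\]
This is a $1$-Lipschitz function, and it maps $K_i$ onto a segment $[a_i,a_i+\tau_i]$. By non-separability these segments cover the image of $P$, which is a segment with left endpoint $0$. As $u$ is arbitrary, it follows that $\diam P\le1$.

Order the indices by increasing $a_i$, breaking ties arbitrarily, and denote this order by $\prec$. Put
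\[
p_k=\sum_{i\prec k}\tau_i,\qquad \varepsilon_k=p_k-a_k,\qquad \delta(u)=\sum_k\tau_k\varepsilon_k .
\]
The segments preceding the $k$-th one cover $[0,a_k)$. Hence their parts lying to the right of $a_k$ have total length at most $p_k-a_k$, that is,
\begin{equation}
\label{eq:eps}
\varepsilon_k\ge\sum_{i\prec k}(a_i+\tau_i-a_k)_+\ge0 .
\end{equation}
The inequality $\delta(u)\ge0$ is the lemma of the Goodmans mentioned in the introduction.

Call non-zero vectors $u_1,\ldots,u_m$ a \emph{balanced system} if $\sum u_j=0$. For such a system let $w_j=w(u_j)$ and
\begin{gather*}
R=\sum_jh_P(u_j),\qquad H=\sum_jh_K(u_j),\qquad W=\sum_jw_j,\\
D=\sum_jw_j\,\delta(u_j),\qquad \Delta=\max_{v\in K-K}\sum_j|\langle u_j,v\rangle| .
\end{gather*}
Clearly $\Delta\le W$. The next lemma is a form of Lutwak's containment theorem~\cite{lut}, which was applied to this problem in~\cite{bl}.

\begin{lemma}
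\label{lem:dual}
Let $\lambda>0$. If $R\le\lambda H$ for every balanced system, then $\lambda(\mathcal K)\le\lambda$.
\end{lemma}

\begin{proof}
We need a point $x$ such that $\langle u,x\rangle\ge h_P(u)-\lambda h_K(u)$ for all $u$. By Farkas' lemma, the hypothesis says that any finitely many of these inequalities have a common solution. The inequalities for the basis vectors and their opposites confine $x$ to a compact set, so all of them have a common solution.
\end{proof}

\begin{lemma}
\label{lem:identity}
For every balanced system
\begin{equation}
\label{eq:identity}
R-H=\frac{1-Q}{2}\,(W-2H)-D .
\end{equation}
Moreover, $\Delta\le2\sum_jh_L(u_j)$ for every convex body $L$ with $L-L=K-K$.
\end{lemma}

\begin{proof}
Let $a_{ij}$ be the value of $a_i$ in the direction $u_j$. Then $w_ja_{ij}=h_P(u_j)-\langle u_j,o_i\rangle-\tau_ih_K(u_j)$, so
\begin{equation}
\label{eq:depth}
\sum_jw_ja_{ij}=R-\tau_iH .
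\end{equation}
In any order $\sum_k\tau_kp_k=\frac{1-Q}2$, hence $\sum_i\tau_ia_{ij}=\frac{1-Q}2-\delta(u_j)$. Multiplying~\eqref{eq:depth} by $\tau_i$ and summing over $i$, we get $\frac{1-Q}2W-D=R-QH$, which is~\eqref{eq:identity}.

Now let $v=x-y$ with $x,y\in L$, and let $J=\{j:\langle u_j,v\rangle>0\}$. Since the system is balanced,
\[
\frac12\sum_j|\langle u_j,v\rangle|=\sum_{j\in J}\langle u_j,v\rangle=\sum_{j\in J}\langle u_j,x\rangle+\sum_{j\notin J}\langle u_j,y\rangle\le\sum_jh_L(u_j). \qedhere
\]
\end{proof}

The definition of $\sigma$ gives $W-H=\sum_jh_K(-u_j)\le\sigma H$, that is,
\begin{equation}
\label{eq:sigma}
W-2H\le(\sigma-1)H .
\end{equation}
So Theorem~\ref{thm:abg} follows from~\eqref{eq:identity} by discarding the remainder $D$. Our aim is to show that $D$ is comparable to $W-\Delta$ or larger.

\section{A lower bound for the remainder}
\label{sect:chain}

A non-separable family need not contain two intersecting members. Nevertheless, one can travel through it along a chain of Minkowski averages
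\[
K(\mu)=\sum_l\mu_lK_l,
\]
where $\mu$ is a probability vector indexed by the members. The construction imitates a unit electric current, with a fixed point theorem in place of Kirchhoff's linear equations.

\begin{lemma}
\label{lem:chain}
Let $U$ be a proper subset of the indices with a distinguished element. Then one can renumber the indices so that $U=\{1,\ldots,r\}$ and the distinguished element is $1$, and find probability vectors $\mu^1,\ldots,\mu^{r+1}$, such that $\mu^1_1=1$, the vector $\mu^{r+1}$ vanishes on $U$, and
\[
\dist\bigl(K(\mu^i),K(\mu^k)\bigr)\le\sum_{i<l<k}\mu^l_l\,\tau_l\qquad\text{for }1\le i<k\le r+1 .
\]
\end{lemma}

\begin{proof}
Let $S$ be a non-empty proper set of indices. The convex hulls of $\bigcup_{l\in S}K_l$ and $\bigcup_{l\notin S}K_l$ intersect, for otherwise a hyperplane would separate them strictly. So we can fix a vector $\theta(S)\in\mathbb R^n$ and points $x_l(S)\in K_l$ such that $\theta(S)$ is a probability vector on $S$ minus a probability vector on its complement, and
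\begin{equation}
\label{eq:dep}
\sum_l\theta_l(S)\,x_l(S)=0 .
\end{equation}

Give the distinguished element the number $1$. Consider the vectors $g\in[0,1]^n$ with $g_1=1$ and $g_l=0$ for $l\notin U$, and put
\[
\Theta(g)=\int_0^1\theta(\{l:g_l>t\})\,dt .
\]
This is a continuous function of $g$. For $l\in U\setminus\{1\}$ we have $\Theta_l(g)\ge0$ if $g_l=1$, and $\Theta_l(g)\le0$ if $g_l=0$. By the Poincar\'e--Miranda theorem~\cite{kul}, these sign conditions on opposite facets of the cube guarantee a point $g$ at which $\Theta_l(g)=0$ for all $l\in U\setminus\{1\}$.

Number $U$ so that $1=g_1\ge\ldots\ge g_r\ge g_{r+1}=0$, and put $S_s=\{1,\ldots,s\}$. Then $\Theta(g)=\sum_{s=1}^r(g_s-g_{s+1})\theta(S_s)$. Since $\langle\theta(S_s),g\rangle\ge g_s-g_{s+1}$, we get
\[
\Theta_1(g)=\langle\Theta(g),g\rangle\ge\sum_{s=1}^r(g_s-g_{s+1})^2>0 .
\]
Define
\[
\nu_s=\frac{g_s-g_{s+1}}{\Theta_1(g)},\qquad \mu^1=(1,0,\ldots,0),\qquad \mu^{s+1}=\mu^s-\nu_s\theta(S_s).
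\]
The coordinates of each $\mu^s$ sum to $1$, and $\mu^{r+1}$ vanishes on $U$. For $l\in U$, the sequence $s\mapsto\mu^s_l$ is non-decreasing for $s\le l$, non-increasing for $s\ge l$, and ends with $0$. For $l\notin U$ it is non-decreasing. Hence all the $\mu^s$ are probability vectors.

Fix $i<k$, multiply~\eqref{eq:dep} for $S=S_s$ by $\nu_s$, and sum over $i\le s<k$. If $l\le i$ or $l\ge k$, the coefficients of the points of $K_l$ have the same sign. By convexity these terms add up to $(\mu^i_l-\mu^k_l)y_l$ for some $y_l\in K_l$, and in this case we put $y_l'=y_l$. If $i<l<k$, we collect the terms with $s<l$ and those with $s\ge l$ separately. This gives $(\mu^i_l-\mu^l_l)y_l+(\mu^l_l-\mu^k_l)y_l'$ for some $y_l,y_l'\in K_l$. Thus
\[
\sum_l\mu^i_ly_l-\sum_l\mu^k_ly'_l=\sum_{i<l<k}\mu^l_l\,(y_l-y_l'),
\]
and it remains to use $\|y_l-y_l'\|\le\tau_l$.
\end{proof}

We apply the lemma to the part of the family above a given depth. Fix a direction $u$ and a number $z\in(0,1]$. There is a unique way to write $z=p_b+s$ with an index $b$ and $0<s\le\tau_b$. Put
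\[
U=\{l\ne b:a_l<a_b+s\},\qquad \omega=\sum_{l\in U}\tau_l-a_b .
\]
Assign the weights $\alpha_l=\tau_l$ to $l\in U$, the weight $\alpha_b=s$ to $b$, and zero weights to the other indices. Let
\[
A=\sum_l\alpha_l,\qquad T=\sum_{i<l<k}\alpha_i\alpha_l\alpha_k,\qquad F=\sum_{i<k}\alpha_i\alpha_k\,\frac{\tau_i+\tau_k}{2}.
\]
These quantities do not depend on the numbering of the members. The set $U$ contains all $l\prec b$. Therefore $A\ge z$, and $\omega$ is the sum of $\varepsilon_b$ and of the $\tau_k$ over all $k\succ b$ with $a_k<a_b+s$. Integrating and using~\eqref{eq:eps}, we find
\begin{equation}
\label{eq:omega}
\int_0^1\omega\,dz=\sum_b\tau_b\varepsilon_b+\sum_k\tau_k\sum_{b\prec k}(a_b+\tau_b-a_k)_+\le2\delta(u).
\end{equation}

The next lemma is an approximate analogue of the fact that the path has the largest mean distance among connected graphs~\cite{dg}.

\begin{lemma}
\label{lem:mean}
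For all $u$ and $z$,
\[
\sum_{i<k}\alpha_i\alpha_k\dist(K_i,K_k)\le T+A\omega .
\]
\end{lemma}

\begin{proof}
If $a_b=0$, then $\omega=\sum_{l\in U}\alpha_l$. Every pair of indices with non-zero weights meets $U$, and all distances are at most $1$, so the left-hand side is at most $A\omega$.

Let $a_b>0$. Then $U$ contains an index $l$ with $a_l=0$. Apply Lemma~\ref{lem:chain} with this index distinguished, give $b$ the number $r+1$, and put $\pi_l=\mu^l_l$ for $l\le r+1$.

All points of $K(\mu^1)=K_1$ have depth at most $\tau_1=\pi_1\tau_1$. Every member outside $U\cup\{b\}$ lies at depth at least $a_b+s$, so all points of $K(\mu^{r+1})$ have depth at least $a_b+(1-\pi_b)s$. As the depth is $1$-Lipschitz, Lemma~\ref{lem:chain} gives $a_b+(1-\pi_b)s\le\sum_{l\in U}\pi_l\tau_l$. Equivalently,
\begin{equation}
\label{eq:loads}
\sum_{l\le r+1}\alpha_l(1-\pi_l)\le\omega .
\end{equation}

Since $\diam P\le1$, every point of $K(\mu^i)$ is within distance $1-\pi_i$ of $K_i$. Hence for $i<k\le r+1$
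\[
\dist(K_i,K_k)\le\sum_{i<l<k}\tau_l+(1-\pi_i)+(1-\pi_k).
\]
Here every $l$ belongs to $U$, so $\tau_l=\alpha_l$. Multiply by $\alpha_i\alpha_k$, sum over the pairs, and apply~\eqref{eq:loads}.
\end{proof}

Now fix a balanced system. Choose $u=u_j$ with probability $w_j/W$, and independently choose $z$ uniformly in $(0,1]$. We write $\mathbb E$ for the expectation. Let $C=\frac12(K-K)$.

\begin{lemma}
\label{lem:main}
Suppose that $K=(1-\eta)C+\eta L$, where $0<\eta\le1$ and $L$ is a convex body with $L-L=K-K$. Then
\[
3D\ge(W-\Delta)\;\mathbb E\,\frac{T+(1-\eta)F}{A}.
\]
\end{lemma}

Note that the hypothesis always holds with $\eta=1$ and $L=K$.

\begin{proof}
Fix $u$ and $z$, and with them the weights $\alpha_l$. Let $c_{ij}=a_{ij}+\tau_i/2$ be the midpoint of the depth segment of $K_i$ in the direction $u_j$. We estimate the sum
\[
G=\sum_jw_j\sum_{i<k}\alpha_i\alpha_k|c_{ij}-c_{kj}|
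\]
from both sides.

First, let $\prec$ and $\varepsilon_k$ refer to the direction $u_j$. For $i\prec k$ we have
\[
c_{kj}-c_{ij}=\sum_{i\prec l\prec k}\tau_l+\frac{\tau_i+\tau_k}{2}-\varepsilon_k+\varepsilon_i\ge\sum_{i\prec l\prec k}\alpha_l+\frac{\tau_i+\tau_k}{2}-\varepsilon_k .
\]
Since $\alpha_k\le\tau_k$, the inner sum in $G$ is at least $T+F-A\delta(u_j)$. Thus
\begin{equation}
\label{eq:lower}
G\ge W(T+F)-AD .
\end{equation}

Second, let $\xi_j$ be the midpoint of the segment $\langle u_j,K\rangle$. Then $\xi_j/\eta$ is the midpoint of the segment $\langle u_j,L\rangle$, whose length is also $w_j$. Writing a point $q\in K$ as $(1-\eta)q'+\eta q''$ with $q'\in C$ and $q''\in L$, we see that
\[
\sum_j|\langle u_j,q\rangle-\xi_j|\le\frac{(1-\eta)\Delta+\eta W}{2}.
\]
For any point $x=o_i+\tau_iq$ of $K_i$ we have
\[
w_jc_{ij}=h_P(u_j)-\langle u_j,x\rangle+\tau_i\bigl(\langle u_j,q\rangle-\xi_j\bigr).
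\]
Applying this to a closest pair of points of $K_i$ and $K_k$ yields
\[
\sum_jw_j|c_{ij}-c_{kj}|\le\Delta\dist(K_i,K_k)+\bigl((1-\eta)\Delta+\eta W\bigr)\frac{\tau_i+\tau_k}{2}.
\]
So, by Lemma~\ref{lem:mean},
\begin{equation}
\label{eq:upper}
G\le\Delta(T+A\omega)+\bigl((1-\eta)\Delta+\eta W\bigr)F .
\end{equation}

Comparing~\eqref{eq:lower} with~\eqref{eq:upper}, we obtain
\[
(W-\Delta)\,\frac{T+(1-\eta)F}{A}\le D+\Delta\omega .
\]
Finally, $\mathbb E\,\omega\le2D/W$ by~\eqref{eq:omega}, and $\Delta\le W$.
\end{proof}

\section{An exact Goodmans-type result for nearly symmetric bodies}
\label{sect:exact}

Recall that $K$ is a \emph{summand} of a convex body $M$ if $M=K+N$ for some compact convex set $N$. Equivalently, $K$ slides freely inside $M$ (see~\cite[Section~3.2]{sch}). Replacing inclusion by this relation in the definition of $\sigma$, we get a second parameter of asymmetry:
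\[
\varrho=\min\{\mu>0: K\text{ is a summand of }-\mu K\},
\]
with $\varrho=\infty$ if there is no such $\mu$. We have $\sigma\le\varrho$, and $\varrho=1$ exactly for symmetric bodies.

\begin{theorem}
\label{thm:exact}
Let $K\subset\mathbb R^d$ be a convex body with $\varrho\le1.05$. Then every non-separable family of homothets of $K$ with coefficients $\tau_1,\ldots,\tau_n>0$ can be covered by a translate of $\left(\sum\tau_i\right)K$.
\end{theorem}

\begin{proof}
Since $1.05<\frac{41}{39}$, there is a compact convex set $L$ with $41K=39(-K)+2L$. Adding $39K$ to both sides gives
\[
K=\tfrac{39}{40}\,C+\tfrac1{40}\,L .
\]
Comparing widths, we see that $L-L=K-K$. Thus Lemma~\ref{lem:main} applies with $\eta=\frac1{40}$.

By Lemma~\ref{lem:dual}, it suffices to show that $R\le H$ for every balanced system. Assume that $R>H$ for some system, and put $H_L=\sum_jh_L(u_j)$. Then $H=\frac{39}{80}W+\frac1{40}H_L$, and $2H_L\ge\Delta\ge0$ by Lemma~\ref{lem:identity}. Hence
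\begin{equation}
\label{eq:class}
W-2H\le\frac{W-\Delta}{40},\qquad H\ge\frac{39}{80}\,W .
\end{equation}

Put $\Phi=(T+F)/A$. We claim that
\begin{equation}
\label{eq:claim}
\mathbb E\,\Phi\ge\frac{1-Q}{26}.
\end{equation}
Let $K_*$ be a largest member of the family, and let $t$ be its coefficient. We have $t<1$, since $R=H$ for a family with one member. Fix the direction $u$, and let $p\in[0,1-t]$ be the sum of the coefficients of the members preceding $K_*$. We bound $\Phi$ in two ways.

On the one hand, expanding $A^3$ and using $\alpha_l\le\tau_l\le t$, we get $6(T+F)\ge A^3-\sum_l\alpha_l^3\ge A^3-t^2A$. So $\Phi\ge\frac16(z^2-t^2)$ for every $z$.

On the other hand, let $z=p+s$ with $0<s\le t$. Then $b$ is the index of $K_*$, and $A'=\sum_{l\in U}\tau_l\ge p$. The terms of $T+F$ that contain $\alpha_b$ add up to
\[
\frac s2\,A'(A'+t)\ge\frac s2\,A'A .
\]
So $\Phi\ge\frac12ps$ for these $z$.

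Since $\Phi\ge0$ everywhere, the integral $\int_0^1\Phi\,dz$ is at least $f(0)$ and at least $f(p)$, where
\[
f(p)=\frac{pt^2}{4}+\frac16\int_{p+t}^1(z^2-t^2)\,dz .
\]
The function $f$ is concave on $[0,1-t]$, and
\[
f(0)=\frac{(1-t)(1+t-2t^2)}{18},\qquad f(1-t)=\frac{(1-t)t^2}{4}.
\]
Let $\ell$ be the affine function that agrees with $f$ at these two points. Then $\mathbb E\,\Phi\ge\ell(0)$ and $\mathbb E\,\Phi\ge\ell(\mathbb E\,p)$.

By~\eqref{eq:eps}, $p$ is not less than the smallest depth of a point of $K_*$. Therefore~\eqref{eq:depth}, the assumption $R>H$, and~\eqref{eq:class} give
\[
\mathbb E\,p\ge\frac{R-tH}{W}>\frac{39}{80}(1-t)>\frac4{13}(1-t).
\]
So the point $\frac4{13}(1-t)$ lies between $0$ and $\mathbb E\,p$, and
\[
\mathbb E\,\Phi\ge\ell\Bigl(\frac4{13}(1-t)\Bigr)=\frac9{13}f(0)+\frac4{13}f(1-t)=\frac{1-t^2}{26}\ge\frac{1-Q}{26}.
\]
This proves~\eqref{eq:claim}.

Now Lemma~\ref{lem:main} and~\eqref{eq:class} imply
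\[
D\ge\frac13\cdot\frac{39}{40}\cdot\frac{1-Q}{26}\,(W-\Delta)=\frac{1-Q}{2}\cdot\frac{W-\Delta}{40}\ge\frac{1-Q}{2}\,(W-2H).
\]
By~\eqref{eq:identity} we conclude that $R\le H$, a contradiction.
\end{proof}

\begin{corollary}
The Goodman--Goodman conjecture holds for the following bodies:
\begin{enumerate}
\item $M+c(-M)$, where $M\subset\mathbb R^d$ is any convex body and $\frac{20}{21}\le c\le1$;
\item convex polygons whose sides come in parallel pairs, the ratio of lengths in each pair being at most $1.05$;
\item bodies whose support function is of class $C^2$ off the origin and has Hessians satisfying $\nabla^2h_K(u)\preceq1.05\,\nabla^2h_K(-u)$ for all unit vectors $u$. In particular, this includes a $C^2$-neighborhood of every symmetric body with $C^2$ boundary of positive curvature.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $-\frac1cK=K+\left(\frac1c-c\right)(-M)$. In the second case every side of $K$ is not longer than the side of $-1.05K$ with the same outer normal, which for polygons means that $K$ is a summand. In the third case the function $1.05\,h_K(-u)-h_K(u)$ is convex, so it is a support function. Thus $\varrho\le1.05$ in all three cases.
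\end{proof}

\begin{remark}
Some restriction on $\varrho$ is necessary. Let $M$ be a triangle with centroid at the origin, and let $K=M+\frac1{32}(-M)$. Then $\varrho\le32$ and $M\subset K\subset\frac{17}{16}M$. In the example from~\cite{lxy}, replace each homothet of $M$ by the corresponding homothet of $K$. The members only grow, so the family stays non-separable, and its covering factor exceeds $1.063\cdot\frac{16}{17}>1$. Hence the optimal threshold in Theorem~\ref{thm:exact} lies between $1.05$ and $32$.
\end{remark}

\section{A Goodmans-type result for arbitrary bodies}
\label{sect:general}

Without any assumption on $\varrho$, the remainder still cancels a fixed part of the loss in Theorem~\ref{thm:abg}.

\begin{theorem}
\label{thm:general}
Let $K\subset\mathbb R^d$ be a convex body of Minkowski asymmetry $\sigma$. Then every non-separable family of homothets of $K$ with coefficients $\tau_1,\ldots,\tau_n>0$ can be covered by a translate of $\frac{13\sigma+14}{27}\left(\sum\tau_i\right)K$.
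\end{theorem}

\begin{proof}
Consider a balanced system. If $W\le2H$, then $R\le H$ by~\eqref{eq:identity}. So let $W>2H$. We have
\[
6T=A^3-3A\sum_l\alpha_l^2+2\sum_l\alpha_l^3\ge A(z^2-3Q),
\]
whence $\mathbb E\,(T/A)\ge\frac1{18}-\frac Q2$. Apply Lemma~\ref{lem:main} with $\eta=1$ and $L=K$. Since $W-\Delta\ge W-2H$ by Lemma~\ref{lem:identity}, and $T\ge0$, we get
\[
D\ge\Bigl(\frac1{54}-\frac Q6\Bigr)(W-2H).
\]
Now~\eqref{eq:identity} and~\eqref{eq:sigma} give
\[
R-H\le\Bigl(\frac12-\frac1{54}-\frac Q3\Bigr)(W-2H)\le\frac{13}{27}(\sigma-1)H ,
\]
and Lemma~\ref{lem:dual} completes the proof.
\end{proof}

\begin{remark}
The new factor is smaller than $\frac{\sigma+1}{2}$ for every $\sigma>1$. For a simplex it is therefore smaller than the factor shown in~\cite[Theorem~3.1]{abg} to be optimal when only the hyperplanes parallel to the facets are taken into account.
\end{remark}

\begin{remark}
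We do not expect the constants $1.05$ and $\frac{13}{27}$ to be optimal. The hypothesis of Theorem~\ref{thm:exact} is also stronger than closeness of $\sigma$ to $1$: a trapezoid that is not a parallelogram has $\varrho=\infty$, however close it is to a square. We were unable to decide whether the conjecture holds for all bodies with $\sigma\le1+c$, for an absolute constant $c>0$. Nor do our results answer the question of Bezdek and L\'angi~\cite{bl} whether $\lambda(\mathcal K)$ is bounded by an absolute constant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{abg}
A.~Akopyan, A.~Balitskiy, and M.~Grigorev, On the circle covering theorem by A.~W.~Goodman and R.~E.~Goodman, \emph{Discrete Comput. Geom.} 59 (2018), 1001--1009.

\bibitem{bl}
K.~Bezdek and Z.~L\'angi, On non-separable families of positive homothetic convex bodies, \emph{Discrete Comput. Geom.} 56 (2016), 802--813.

\bibitem{bl2}
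K.~Bezdek and Z.~L\'angi, Non-separable arrangements of convex bodies revisited, arXiv:2512.23651.

\bibitem{dg}
J.~K.~Doyle and J.~E.~Graver, Mean distance in a graph, \emph{Discrete Math.} 17 (1977), 147--154.

\bibitem{gg}
A.~W.~Goodman and R.~E.~Goodman, A circle covering theorem, \emph{Amer. Math. Monthly} 52 (1945), 494--498.

\bibitem{had}
H.~Hadwiger, Nonseparable convex systems, \emph{Amer. Math. Monthly} 54 (1947), 583--585.

\bibitem{kul}
W.~Kulpa, The Poincar\'e--Miranda theorem, \emph{Amer. Math. Monthly} 104 (1997), 545--550.

\bibitem{lxy}
Y.~Lian, F.~Xue, and Q.~Yuan, Non-separable homothetic triangles, Part~I: Constructions and lower bounds, arXiv:2609.06558.

\bibitem{lut}
E.~Lutwak, Containment and circumscribing simplices, \emph{Discrete Comput. Geom.} 19 (1998), 229--235.

\bibitem{sch}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

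\end{thebibliography}

\end{document}
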